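\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Y}{\operatorname{Y}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ot}{\otimes}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ze}{\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Unitary dual of the Yangian\\ of the general linear Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $MN>1$ we classify the irreducible unitary weight modules over the Yangian
of $\gl_{M|N}$, relative to each real form $\mathfrak u(p,q\,|\,r,s)$. We also
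classify the finite-dimensional irreducible unitary modules over the Yangian of
every simple Lie algebra.
\end{abstract}

\section*{Introduction}

The Yangian $\Y(\gl_{M|N})$ was defined by Nazarov \cite{N1}. Its
Poincar\'e--Birkhoff--Witt theorem, antipode and centre are treated in
\cite{N2}. Its finite-dimensional irreducible modules were classified by Zhang
\cite{Z}; see \cite{LP} for shifted Yangians. In applications the generating
matrix $T(u)$ is a monodromy or scattering matrix, and one wants it to be
unitary for imaginary $u$. For each real form $\mathfrak u(p,q\,|\,r,s)$ this
requirement defines an involution of the Yangian, described in Section~1. The
purpose of this article is to find the resulting unitary dual.

For the Lie superalgebra the problem was solved in \cite{GZ,J,GV}, and highest
weight modules over loop algebras were treated in \cite{JK}. These results do
not pass to the Yangian, because the evaluation homomorphism does not respect
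the involution. We know of no earlier classification for a Yangian. The answer
has the shape of Tadi\'c's description \cite{T} of the unitary dual of a
$p$-adic general linear group. For the compact form of $\Y(\gl_N)$ this could be
anticipated from Drinfeld's functor \cite{D2}, which we do not use.

In Section~2 we prove that unitarity is decided by the spectrum of a single
element of the Yangian. We deduce that tensor products of unitary irreducible
highest weight modules with finite weight multiplicities are irreducible. These
two theorems play the role of Bernstein's theorems \cite{B} in the $p$-adic
theory.

In Section~3 we construct the basic unitary modules. They are certain oscillator
modules, their continuations in a real parameter, and complementary series. Our
main results are Theorems \ref{main} and \ref{all}. For $MN>1$ they say that
each irreducible unitary weight module is a tensor product of basic modules in a
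unique way. The only exceptions are series given by positive measures, which
occur when one of $p,q,r,s$ equals $1$. No finiteness of weight multiplicities
is assumed. For the superconformal form $\mathfrak u(2,2\,|\,4)$ there are no
exceptions, and the oscillator modules that occur are those labelled by the
T-hook of \cite{GKT}.

In Section~5 we treat the compact form of the Yangian of any simple Lie algebra.
All Kirillov--Reshetikhin modules turn out to be unitary, and together with
their complementary series they generate all finite-dimensional irreducible
unitary modules. A related positivity for quantum affine algebras near $q=0$ is
used to construct crystal bases, see for instance \cite{OS}.

Two cases remain incomplete. For the noncompact forms of $\Y(\gl_M)$ the results
of Section~2 hold, but we give no list. For $\Y(\gl_{1|1})$, as for the compact
form of $\Y(\gl_N)$, we list only the highest weight modules.

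\section{Real forms of the Yangian}

Let $n=M+N\ge2$. Declare $M$ of the indices $1,\dots,n$ even and $N$ odd, in any
order. Write $\bar\imath$ for the parity of $i$ and put
$\ka_i=(-1)^{\bar\imath}$. The Yangian $\Y=\Y(\gl_{M|N})$ is generated by the
coefficients of the series
$t_{ij}(u)=\sum_{r\ge0}t_{ij}^{(r)}u^{-r}$ of parity $\bar\imath+\bar\jmath$,
where $t^{(0)}_{ij}=\delta_{ij}$. The relations are
\begin{equation}\label{rel}
[t_{ij}^{(r)},t_{kl}(u)]=
(-1)^{\bar\imath\bar\jmath+\bar\imath\bar k+\bar\jmath\bar k}
\sum_{s=0}^{r-1}u^{r-1-s}
\bigl(t_{kj}^{(s)}t_{il}(u)-t_{kj}(u)\,t_{il}^{(s)}\bigr),
\end{equation}
and the comultiplication is $\Delta\,t_{ij}(u)=\sum_kt_{ik}(u)\ot t_{kj}(u)$.
Our $t_{ij}(u)$ is $(-1)^{(\bar\imath+1)\bar\jmath}\,T_{ij}(u)$ in the notation
of \cite{N2}. The Lie superalgebra $\g=\gl_{M|N}$, with standard basis $e_{ij}$,
is embedded by $t_{ij}^{(1)}=-(-1)^{\bar\imath\bar\jmath}e_{ji}$. Ordered
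supermonomials in the generators form a basis of $\Y$, see
\cite[Section~1]{N2}; we call this the PBW theorem.

Modules are $\ZZ_2$-graded and are identified with their parity shifts.
Sesquilinear forms are even, and antilinear in the first argument. Complex
conjugation and adjoints are applied to the coefficients of a series, leaving
$u$ fixed.

Let $W=\CC^{M|N}$ with basis $e_1,\dots,e_n$. A $\Y$-module $V$ determines a
series of operators on $W\ot V$,
\[
T(u):\ e_j\ot\xi\mapsto\sum_ie_i\ot t_{ij}(u)\,\xi .
\]
Replacing $T(u)$ by $T(u-\ze)$ gives a module $V(\ze)$. Multiplying $T(u)$ by
$f(u)\in1+u^{-1}\CC[[u^{-1}]]$ amounts to tensoring with a one-dimensional
module. Any $\g$-module becomes an \emph{evaluation module} over $\Y$ by
$T(u)=1-\Omega u^{-1}$, where $\Omega=\sum\ka_j\,e_{ij}\ot e_{ji}$.

Fix signs $\ep_1,\dots,\ep_n$, and let $t'_{ij}(u)$ be the entries of the matrix
inverse to $(t_{ij}(u))$.

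\begin{Proposition}
There is an antilinear involution of $\Y$ with $(XX')^*=X'^*X^*$ and
\begin{equation}\label{star}
t_{ij}(u)^*=\ep_i\ep_j\,t'_{ji}(-u).
\end{equation}
\end{Proposition}

\begin{proof}
By \cite[Propositions 1.1 and 1.2]{N2} the map $t_{ij}(u)\mapsto t'_{ij}(-u)$ is
an automorphism, and it is clearly involutive. By \eqref{rel} the map
$t_{ij}(u)\mapsto\ep_i\ep_jt_{ji}(u)$ extends to an antilinear involution which
reverses products without signs. It takes $t'_{ij}(u)$ to
$\ep_i\ep_jt'_{ji}(u)$, so the two maps commute. Their composition is
\eqref{star}.
\end{proof}

The first two coefficients of \eqref{star} give
\begin{equation}\label{two}
e_{ij}^*=\ep_i\ep_j\,e_{ji},\qquad
t_{ii}^{(2)}+t_{ii}^{(2)*}=\sum_ke_{ki}e_{ik}.
\end{equation}
A pairing of two modules is \emph{invariant} if
$\ip{X\xi}{\xi'}=\ip{\xi}{X^*\xi'}$. A module is \emph{unitary} if it has a
positive definite invariant form. Give $W$ the form
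$\ip{e_i}{e_j}=\ep_i\delta_{ij}$, and give tensor products the product form.
Then invariance means that the adjoint of $T(u)$ is $T(-u)^{-1}$. This property
is preserved by products of such series. So tensor products of invariant
pairings are invariant. Also, an invariant form on $V$ is an invariant pairing
of $V(\ze)$ with $V(-\bar\ze)$.

A \emph{weight module} is one on which all $e_{ii}$ are diagonalizable. It is
\emph{admissible} if its weight spaces are finite-dimensional. A vector is
\emph{singular} if it is killed by all $t_{ji}(u)$ with $i<j$. For a tuple $\la$
of series $\la_i(u)\in1+u^{-1}\CC[[u^{-1}]]$, let $L(\la)$ be the irreducible
module with a singular vector $v\ne0$ such that $t_{ii}(u)v=\la_i(u)v$. All its
singular vectors are multiples of $v$.

Let $\phi_\la(X)$ be the coefficient of $v$ in the weight decomposition of $Xv$.
By the PBW theorem it is a polynomial in the coefficients of $\la$. Call
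$L(\la)$ \emph{Hermitian} if it has an invariant form with $\ip vv=1$. Such a
form is given by
\begin{equation}\label{gram}
\ip{Xv}{X'v}=\phi_\la(X^*X'),
\end{equation}
so it is unique, Hermitian and nondegenerate. Moreover $L(\la)$ is unitary if
and only if $\phi_\la(X^*X)\ge0$ for all $X$. Hence \emph{the set of $\la$ with
$L(\la)$ unitary is closed under componentwise products and coefficientwise
limits.}

Put $\rho_i=(\ka_1+\dots+\ka_i)/2$ and $\sigma_i=\ka_i\ep_i\ep_{i+1}$. We record
$\la$ by $\la_1(u)$ and the tuple $\eta$ of series
\begin{equation}\label{eta}
\eta_i(u)=\biggl(\frac{\la_i(u+\rho_i)}{\la_{i+1}(u+\rho_i)}\biggr)^{\sigma_i},
\qquad i=1,\dots,n-1.
\end{equation}
By a \emph{Schur series} we mean a formal series
\[
\frac{2-F(u)}{2+F(u)},\qquad
F(u)=\sum_{r\ge0}u^{-r-1}\int(\sqrt{-1}\,x)^r\,d\nu(x),
\]
where $\nu$ is a nonnegative measure on $\mathbb R$ with finite moments. For
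$z\in\CC$ write
\[
[z]=\frac{u-z}{u+\bar z},\qquad\text{so that}\qquad[z]\,[-\bar z]=1.
\]
If a Schur series is rational then the Hankel matrix of the moments has finite
rank, so $\nu$ has finite support. If $\nu$ has finite support then $\re F$ is
nonnegative on the right half-plane and zero on its boundary. The series is then
a finite Blaschke product, that is, a product of factors $[z]$ with $\re z>0$.
By Gauss quadrature every Schur series is a limit of such products.

The next proof identifies $\eta_i(u)$ with a characteristic function in the
sense of Liv\v sic \cite{Li}.

\begin{Proposition}\label{schur}
If $L(\la)$ is unitary then $\la_1(u)\,\bar\la_1(-u)=1$ and every $\eta_i(u)$ is
a Schur series.
\end{Proposition}

\begin{proof}
The first statement holds because $T(u)$ multiplies $e_1\ot v$ by $\la_1(u)$.

Put $j=i+1$. Let $\mu$ be the weight of $v$, let $\alpha_i$ be the weight of
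$e_{ij}$, and let $V'$ be the sum of the weight spaces of weights
$\mu-k\alpha_i$, $k\ge0$. On $V'$ we have $e_{ik}=0$ for $k>j$, and
$e_{ki}e_{ik}=\mu_k-\ka_i\ka_ke_{ii}$ for $k<i$. Define an operator on $V'$ by
\[
B=\ka_i\bigl(t_{ii}^{(2)}-\tfrac12e_{ii}^2\bigr)+\rho_{i-1}e_{ii}-b,
\]
where the constant $b$ is chosen so that $Bv=0$. Then \eqref{two} gives
\begin{equation}\label{BB}
B+B^*=\sigma_i\,e_{ij}^*e_{ij}.
\end{equation}
From \eqref{rel} we get
\begin{gather*}
[t_{ii}^{(2)},t_{ij}(u)]=
\ka_i\bigl(u\,t_{ij}(u)+t_{ij}(u)\,t_{ii}^{(1)}-t_{ij}^{(1)}t_{ii}(u)\bigr),\\
[t_{ji}^{(1)},t_{ij}(u)]=\ka_i\bigl(t_{jj}(u)-t_{ii}(u)\bigr).
\end{gather*}
Put $y=t_{ij}^{(1)}v$. The first relation gives
$(u-\rho_i-B)\,t_{ij}(u)v=\la_i(u)\,y$. The second then gives
\[
\la_j(u+\rho_i)/\la_i(u+\rho_i)=1+\sigma_i\ip y{(u-B)^{-1}y}.
\]
On the weight space containing $y$ we have $e_{ij}^*e_{ij}=y\ip y{\cdot\,}$. By
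\eqref{BB} the operator $K=B-\frac12\sigma_i\,y\ip y{\cdot\,}$ is
skew-Hermitian there. Put $F(u)=\ip y{(u-K)^{-1}y}$. Then
$\ip y{(u-B)^{-1}y}=2F/(2-\sigma_iF)$, so $\eta_i=(2-F)/(2+F)$. The measure
exists by Hamburger's theorem.
\end{proof}

\section{Criterion of unitarity}

Let $M=p+q$ and $m=p+N$. Unless stated otherwise, from now on the indices form
three consecutive blocks, any of which may be empty:
\begin{equation}\label{blocks}
\underbrace{1,\dots,p}_{\text{even},\ \ep=-1},\qquad
\underbrace{p+1,\dots,m}_{\text{odd},\ \ep=1},\qquad
\underbrace{m+1,\dots,n}_{\text{even},\ \ep=1}.
\end{equation}
This is the real form $\mathfrak u(p,q\,|\,N)$. Other choices of signs are
reduced to it in Section~4. Choose real numbers
\[
g_p<\dots<g_1<g_{p+1}<\dots<g_m<g_n<\dots<g_{m+1}.
\]
For $a<b$ the sign of $g_a-g_b$ is then $\ka_a\ep_a\ep_b$. Introduce the element
of weight zero
\[
D=\sum_ag_a\ka_a\Bigl(t_{aa}^{(2)}-\frac12\sum_be_{ba}e_{ab}\Bigr)
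+\frac12\sum_{a<b}(g_a-g_b)\,\ka_a\,e_{ba}e_{ab}.
\]
By \eqref{two} and the definition of $\Delta$,
\begin{gather}
D+D^*=\sum_{a<b}|g_a-g_b|\;e_{ab}^*e_{ab},\label{DD}\\
\Delta D=D\ot1+1\ot D+\sum_{a<b}(g_a-g_b)\,\ka_a\,e_{ba}\ot e_{ab}.\label{DeD}
\end{gather}

\begin{Proposition}\label{sing}
Let $S$ be a $D$-stable subspace of a $\Y$-module. If $e_{ab}S=0$ for all $a<b$,
then $S$ consists of singular vectors.
\end{Proposition}

\begin{proof}
Suppose that $t_{ba}^{(r)}S=0$ for all $a<b$; this is given for $r=1$. By
\eqref{rel} the difference
\[
[D,t_{ba}^{(r)}]-(g_b-g_a)\,t_{ba}^{(r+1)}
\]
is a combination of products of a generator $t^{(1)}$ and a generator $t^{(r)}$.
Each product has the weight of $e_{ab}$, so one of its factors has a positive
root as its weight. Moving that factor to the right changes the product by a
multiple of $t_{ba}^{(r)}$. Hence the difference kills $S$. So does the
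commutator, and therefore $t_{ba}^{(r+1)}S=0$.
\end{proof}

\begin{Theorem}\label{crit}
An admissible Hermitian module $L(\la)$ is unitary if and only if all
eigenvalues of $D$ on its weight spaces other than $\CC v$ have positive real
part.
\end{Theorem}

\begin{proof}
Let the module be unitary and $D\xi=\theta\xi$ with $\xi\ne0$. By \eqref{DD},
\[
2\re\theta\cdot\|\xi\|^2=\sum_{a<b}|g_a-g_b|\,\|e_{ab}\xi\|^2\ge0 .
\]
If this vanishes then $\xi\in\CC v$ by Proposition \ref{sing}.

Conversely, take a weight space other than $\CC v$, and assume inductively that
the form is positive on all higher weight spaces. For $\xi$ in this space, the
vector $\xi_s=\exp(-sD)\,\xi$ tends to zero as $s\to+\infty$. Differentiating
$\ip{\xi_s}{\xi_s}$ and using \eqref{DD}, we get Lyapunov's formula
\[
\ip\xi\xi=\int_0^\infty\sum_{a<b}|g_a-g_b|\,\ip{e_{ab}\xi_s}{e_{ab}\xi_s}\,ds
\ \ge\ 0 .
\]
The form is nondegenerate, so it is positive definite on this weight space.
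\end{proof}

\begin{Theorem}\label{irr}
If $V_1=L(\la)$ and $V_2=L(\la')$ are admissible and unitary, then $V_1\ot V_2$
is irreducible.
\end{Theorem}

\begin{proof}
The product is unitary and admissible, so every submodule has an orthogonal
complement. Suppose that it is reducible. Then some nonzero submodule does not
contain the product $v_1\ot v_2$ of the highest vectors. In a weight space of
maximal weight in this submodule choose an eigenvector $\xi$ of $D$. It is
singular, so its eigenvalue $\theta$ is imaginary by \eqref{DD}.

Grade $V_1$ by the height of weights, and let $\xi'$ be the nonzero component of
$\xi$ of the greatest height in $V_1$. Then $(e_{ab}\ot1)\,\xi'=0$ for $a<b$.
The last sum in \eqref{DeD} lowers the height in $V_1$, so
\[
(D\ot1+1\ot D)\,\xi'=\theta\,\xi'.
\]
Thus the least subspace $S\subset V_1$ with $\xi'\in S\ot V_2$ satisfies the
assumptions of Proposition \ref{sing}. Hence $\xi'=v_1\ot\xi_2$, where $\xi_2$
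has a lower weight than $v_2$. The eigenvalue of $D$ on $v_1$ is imaginary. So
$\xi_2$ is an eigenvector of $D$ with imaginary eigenvalue, contrary to
Theorem~\ref{crit}.
\end{proof}

\section{Basic unitary modules}

In this section and the next we assume that $N\ge1$. For $M=0$ we get the
compact form of the ordinary Yangian $\Y(\gl_N)$, with $u$ replaced by $-u$.

Consider the following pairs $(k,c)$ and weights $\mu$ of $\g$. Exponents denote
repeated entries, and bars separate the blocks \eqref{blocks}.
\[
\begin{array}{lll}
\text{range of }c&\text{weight }\mu&\text{components of $\eta$ other than }1
\\[2pt]\hline
\rule{0pt}{13pt}
0<c<N&((-k)^p\mid k^c,0^{N-c}\mid0^q)&\eta_{p+c}=[\frac k2]\\[4pt]
c=N+s,\ s\ge0&((-k)^p\mid k^N\mid s^k,0^{q-k})&
\eta_m=[\frac{k+s}2],\quad\eta_{m+k}=[\frac s2]\\[4pt]
c=-s,\ s\ge0&((-k)^{p-k},(-k-s)^k\mid0^N\mid0^q)&
\eta_p=[\frac{k+s}2],\quad\eta_{p-k}=[\frac s2]
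\end{array}
\]
A pair is \emph{inner} if $c$ and $k\ge1$ are integers, with $k<q$ in the second
row and $k<p$ in the third. The \emph{boundary} pairs are $(k,N)$ with real
$k>q-1$ if $q\ge1$, and $(k,0)$ with real $k>p-1$ if $p\ge1$. For these $s=0$,
the weights are $((-k)^p\mid k^N\mid0^q)$ and $((-k)^p\mid0^N\mid0^q)$, and the
entry $[\frac s2]=1$ is to be omitted.

Let $V_{k,c}$ be the irreducible $\g$-module of highest weight $\mu$. Put
\[
X=\Omega-\tfrac12(c-p-k),\qquad d=\tfrac12(c-p+k).
\]
The oscillator construction in the next proof is standard, see \cite{GV}.

\begin{Proposition}\label{osc}
For each inner or boundary pair, the series $T(u)=(u-X)/(u+d)$ makes $V_{k,c}$ an
admissible unitary $\Y$-module. Its tuple $\eta$ is given in the table.
\end{Proposition}

\begin{proof}
This is a shifted evaluation module tensored with a one-dimensional module. The
series $\la_i(u)$ equals $(u-\ka_i\mu_i+\frac12(c-p-k))/(u+d)$, which gives the
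table. It suffices to prove that $V_{k,c}$ is unitary over $\g$ and that
$X^2=d^{\,2}$. Indeed, $X$ is then self-adjoint and $T(u)T(-u)=1$.

First let $k$ be an integer. Take the Clifford--Weyl algebra with generators
$x_{ia},\partial_{ia}$ of parity $\bar\imath$, where $a=1,\dots,k$ and
$[\partial_{ia},x_{jb}]=\delta_{ij}\delta_{ab}$. Let $\mathcal F_k$ be its Fock
module, with the vacuum killed by $x_{ia}$ for $i\le p$ and by $\partial_{ia}$
for $i>p$. It has a positive form with $x_{ia}^*=\ep_i\partial_{ia}$. The
operators
\[
e_{ij}=\sum_ax_{ia}\partial_{ja},\qquad G_{ab}=\sum_ix_{ia}\partial_{ib}
\]
define commuting actions of $\g$ and $\gl_k$, and the first action is unitary.

For $0\le c\le N$ apply to the vacuum the product of all $x_{ia}$ with
$p<i\le p+c$. For $c=N+s$ multiply the vector for $c=N$ by the $s$th power of
the $k\times k$ determinant $\det(x_{m+a,b})$. For $c=-s$ apply
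$\det(\partial_{p-k+a,b})^s$ to the vacuum. In each case we get a highest vector
of weight $\mu$ on which $G_{ab}=(c-p)\,\delta_{ab}$. By unitarity it generates
a copy of $V_{k,c}$.

Define maps $\pi_a(e_j\ot\xi)=x_{ja}\xi$ and
$\iota_a(\xi)=\sum_ie_i\ot\partial_{ia}\xi$. Then
$\Omega+k=\sum_a\iota_a\pi_a$ and $\pi_a\iota_b=G_{ab}$. On $W\ot V_{k,c}$ we
have $\sum_bG_{ab}\pi_b=(c-p+k)\,\pi_a$. Therefore
$(\Omega+k)^2=2d\,(\Omega+k)$, which is the identity $X^2=d^{\,2}$.

Now let $c=N$ and let $k$ be real. The preceding argument applies to all
positive integers $k$. Matrix coefficients of $X^2-d^{\,2}$ are polynomials in
$k$, so they vanish for real $k$ as well. The module is spanned by the vectors
$e_{j_1i_1}\cdots e_{j_ri_r}v$ with $i_1,\dots,i_r\le m<j_1,\dots,j_r$. Regard
their Gram matrix as an operator on $(\CC^q)^{\ot r}\ot(\CC^{p|N})^{\ot r}$. For
integers $k$, Wick's formula shows that it equals
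\[
\Bigl(\,\sum_{\tau\in\mathfrak S_r}k^{\,\operatorname{cyc}\tau}\,\tau\ot1\Bigr)
\Bigl(\,\sum_{\tau\in\mathfrak S_r}\tau\ot\tau\Bigr),
\]
where $\operatorname{cyc}\tau$ is the number of cycles. By polynomiality this
holds for real $k$. The two factors commute, and the second is nonnegative. The
eigenvalues of the first are the products $\prod(k+j-i)$ over the boxes $(i,j)$
of Young diagrams with at most $q$ rows. They are positive for $k>q-1$. The case
$c=0$ is the same, with $\CC^p$ and $\CC^{q|N}$ in place of $\CC^q$ and
$\CC^{p|N}$.
\end{proof}

The use of the Casimir element in the next proof is borrowed from the tensor
product graph method, see \cite{Ma}.

\begin{Proposition}\label{comp}
Let $V=V_{k,c}$ for an inner pair, and let $0<\re\ze<\frac12$. Then
$V(\ze)\ot V(-\bar\ze)$ is irreducible and unitary.
\end{Proposition}

\begin{proof}
After an imaginary shift we may assume that $\ze$ is real. Let $\Omega_{12}$
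denote the action of $\Omega$ on $V\ot V\subset\mathcal F_{2k}$. We first show
that its eigenvalues differ by even integers. Put
$G'_{ab}=G_{ab}-(c-p)\delta_{ab}$ for $a,b\le2k$. These operators make
$\mathcal F_{2k}$ a rational $GL_{2k}$-module, in which $V\ot V$ is fixed by
$GL_k\times GL_k$. On $V\ot V$,
\[
\Omega_{12}=\sum_{a\le k<b}(G_{ab}G_{ba}-G_{aa})
=\frac12\sum_{a,b=1}^{2k}G'_{ab}G'_{ba}-k^2(c-p).
\]
An irreducible $GL_{2k}$-module with a nonzero $GL_k\times GL_k$-fixed vector
has highest weight of the form $(\nu_1,\dots,\nu_k,-\nu_k,\dots,-\nu_1)$, see
\cite[Section 12.3]{GoW}. Half of the Casimir element acts on it by
$\sum_{a\le k}\nu_a(\nu_a+2k+1-2a)$, which is even. This proves the claim, and
shows that $\Omega_{12}$ is diagonalizable.

On $V(\ze)\ot V(-\ze)$ the series $T(u)$ is a scalar multiple of
$(u-\ze-X_1)(u+\ze-X_2)$, where the subscripts refer to the two copies of $V$.
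Let $S$ be a submodule. It is stable under the matrix entries of $X_1+X_2$, and
hence under $\Omega_{12}$. Since $X_1^2=X_2^2=d^{\,2}$, it is also stable under
the entries of
\[
\tfrac12[X_1,X_2]-\ze\,(X_1-X_2)=
\tfrac14[\Omega_{12},X_1-X_2]-\ze\,(X_1-X_2).
\]
Between any two eigenspaces of $\Omega_{12}$ this operator is a nonzero multiple
of $X_1-X_2$, because $\ze\notin\frac12\ZZ$. So $S$ is stable under
$\g\oplus\g$, and the product is irreducible. For $\ze=0$ it is irreducible by
Theorem \ref{irr}.

The same applies to $V(-\ze)\ot V(\ze)$. The two products have the same highest
weight, so they are isomorphic. They are also invariantly paired, so they are
Hermitian. Fix a weight and a value $\ze_0\in[0,\frac12)$. Choose elements of
$\Y$ which send $v\ot v$ to a basis of that weight space for $\ze=\ze_0$, and
hence for all nearby $\ze$. By \eqref{gram} the Gram matrix of this basis is
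continuous in $\ze$, and it is nondegenerate. Its signature is therefore
constant on $[0,\frac12)$. For $\ze=0$ it is positive.
\end{proof}

We call the following admissible irreducible unitary modules \emph{basic}:
\begin{itemize}
\item $V_{k,c}(\ze)$, where the pair is inner or boundary and $\re\ze=0$;
\item $V_{k,c}(\ze)\ot V_{k,c}(-\bar\ze)$, where the pair is inner and
$0<\re\ze<\frac12$.
\end{itemize}
Their tuples $\eta$ are obtained from the table by replacing each $[x]$ by
$[x+\ze]$ or by $[x+\ze][x-\bar\ze]$ respectively.

\section{Unitary dual}

Call a tuple $\eta$ \emph{exceptional} if one of its components is a Schur
series and the others equal $1$, where this component is $\eta_p$ with $p=1$, or
$\eta_m$ with $q=1$. Such tuples give analogues of the exceptional
representations of \cite{JK}. Here is the first of our two main results.

\begin{Theorem}\label{main}
Let $N\ge1$, and let the indices be arranged as in \eqref{blocks}.
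\begin{enumerate}
\item[\rm(a)] The module $L(\la)$ is unitary if and only if
$\la_1(u)\bar\la_1(-u)=1$ and $\eta$ is a finite product of tuples of basic
modules and exceptional tuples.
\item[\rm(b)] Every tensor product of basic modules and a one-dimensional
unitary module is irreducible and unitary. It determines its factors up to
order.
\item[\rm(c)] Every unitary $L(\la)$ with rational $\eta$ is such a tensor
product. If $p\ne1$ and $q\ne1$ then every unitary $L(\la)$ has rational $\eta$.
\end{enumerate}
\end{Theorem}

The proof uses two propositions on a pair of adjacent indices $i$ and $j=i+1$.
Like Proposition \ref{schur}, they hold for any arrangement of parities and
signs. We keep the notation $\mu$, $V'$, $B$ from the proof of that proposition.
The $t_{ab}(u)$ with $a,b\in\{i,j\}$ generate a Yangian of a $2\times2$ matrix.
It acts irreducibly on $V'$, because it generates $V'$ from $v$ and its singular
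vectors in $V'$ are singular for $\Y$.

\begin{Proposition}\label{even}
Let $L(\la)$ be unitary, $\ka_i=\ka_j$ and $\ep_i=\ep_j$. Then $\eta_i$ is a
finite product of factors
\begin{equation}\label{atoms}
[\tfrac s2+\ze]\ \text{ with }\re\ze=0,\qquad
[\tfrac s2+\ze]\,[\tfrac s2-\bar\ze]\ \text{ with }0<\re\ze<\tfrac12,
\end{equation}
where $s$ is a positive integer.
\end{Proposition}

\begin{proof}
Under the $\mathfrak{sl}_2$ generated by $e_{ij}$ and $e_{ji}=e_{ij}^*$, each
weight vector of $V'$ generates a sum of unitary highest weight modules. These
are finite-dimensional, so $V'$ has finitely many weights. By \cite{BFM}, an
irreducible highest weight $\Y(\gl_2)$-module is either a Verma module or
admissible. Hence $\dim V'<\infty$.

We use the description of such modules in \cite{CP}. Up to a one-dimensional
factor, $V'$ is a tensor product of shifted evaluation modules. A factor of
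dimension $s+1$ contributes
\[
\frac{u-\ze-s/2}{u-\ze+s/2}
\]
to $\eta_i$, for some $\ze\in\CC$. It corresponds to the string of $s$ points
with step $1$ and centre $\ze$. The multiset union of the strings is determined
by $\eta_i$, and the strings are its unique decomposition into strings in
general position. Here two strings are in general position if one contains the
other or their union is not a string. Proposition \ref{schur} gives
$\eta_i(u)\bar\eta_i(-u)=1$. By uniqueness, the multiset of pairs $(s,\ze)$ is
invariant under $\ze\mapsto-\bar\ze$. It remains to prove that
$\ka_i\re\ze>-\frac12$ for each pair.

The series $t_{ii}(u)$ acts triangularly on the tensor product. Take the lowest
vector in the factor $(s,\ze)$ and the highest vectors in the others. This shows
that $t_{ii}(u)$ has an eigenvector $\xi$ of weight $\mu-s\alpha_i$ with
eigenvalue
\[
\la_i(u)\,\frac{u-\rho_i-\ze+\ka_is/2}{u-\rho_i-\ze-\ka_is/2}.
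\]
The coefficient of $u^{-2}$ in $\log t_{ii}(u)$ is
$t_{ii}^{(2)}-\frac12e_{ii}^2$, so $B\xi=s(\ze+\ka_i/2)\,\xi$. We have
$e_{ij}\xi\ne0$, for otherwise the relation
$[t_{ji}^{(1)},t_{ii}(u)]=\ka_it_{ji}(u)$ would make $\xi$ singular. Since
$\sigma_i=\ka_i$, the required inequality follows from \eqref{BB}.
\end{proof}

\begin{Proposition}\label{odd}
Let $\ka_i\ne\ka_j$.
\begin{enumerate}
\item[\rm(a)] If $\eta_i$ is not rational then $\mu-k\alpha_i$ is a weight of
$L(\la)$ for every $k\ge0$.
\item[\rm(b)] Let $\la_i/\la_j=Q_i/Q_j$ with coprime monic polynomials. Then
$L(\la)$ is also a highest weight module for the order in which $i$ and $j$ are
interchanged. On the new highest vector $t_{ll}(u)$ acts by
$\la_l(u)\,Q_l(u+\ka_i)/Q_l(u)$ for $l=i,j$, and by $\la_l(u)$ for the other
$l$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (b) is the odd reflection rule of Molev \cite{Mo} and Lu \cite{Lu}, with
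the order of indices reversed. For (a) use the Gauss generators of
$\Y(\gl_{1|1})$ from \cite{G}. The raising generators anticommute, and so do the
lowering ones. Up to sign, their mutual supercommutators form the Hankel matrix
of a central series, which acts on $v$ as $(\la_i/\la_j)^{\pm1}$. By Kronecker's
theorem this matrix has infinite rank. A nonzero minor of size $k$ shows that
some product of $k$ lowering generators does not kill $v$.
\end{proof}

If $a$ is even and $b$ is odd then by \eqref{two}
\begin{equation}\label{pos}
\ep_a\ep_b\,(e_{aa}+e_{bb})=e_{ab}^*e_{ab}+e_{ab}e_{ab}^* .
\end{equation}
So the left hand side is nonnegative on every unitary module.

\begin{proof}[Proof of Theorem \ref{main}]
If $q=1$ then every $[z]$ with $\re z>0$ is the only nontrivial component
$\eta_m$ of a basic module. The same holds for $\eta_p$ if $p=1$. So exceptional
tuples are limits of products of tuples of basic modules. The one-dimensional
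module given by $f(u)$ is unitary when $f(u)\bar f(-u)=1$, and tensoring with it
adjusts $\la_1$. This proves the sufficiency in (a).

Conversely, let $L(\la)$ be unitary. For $0<c<N$, Proposition \ref{even} writes
$\eta_{p+c}$ as a product of contributions of basic modules from the first row
of the table.

Next consider $\eta_m,\dots,\eta_{n-1}$. If $q=1$ then Proposition \ref{schur}
is all that is needed. Let $q\ge2$. Then $\eta_m$ is rational, since otherwise
$e_{mm}+e_{m+2,m+2}$ would be unbounded below by Proposition \ref{odd}(a),
contrary to \eqref{pos}. Move the odd index $m$ past $m+1,m+2,\dots$ by odd
reflections. Suppose that $a\le q-1$ steps have been made, and let $\la_m^{[a]}$
be the eigenvalue of $t_{mm}(u)$ on the current highest vector. The series
\eqref{eta} for the adjacent indices $m$ and $m+a+1$ is
\[
\psi_a(u)=\frac{\la_{m+a+1}(u+\rho_{m+a})}{\la_m^{[a]}(u+\rho_{m+a})},
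\qquad\text{so that}\quad\psi_0=\eta_m .
\]
Suppose that $\psi_a$ is rational. By Proposition \ref{schur} for the current
order, $\psi_a=\prod_{z\in Z_a}[z]$ for a finite multiset $Z_a$ in the open
right half-plane. No cancellation occurs in this product. By Proposition
\ref{odd}(b),
\[
\frac{\la_{m+a+1}(u+\rho_{m+a})}{\la_m^{[a+1]}(u+\rho_{m+a})}
=\prod_{z\in Z_a}\frac{u-z}{u+\bar z-1}.
\]
Replacing $u$ by $u+\frac12$ we obtain, for $a<q-1$,
\begin{equation}\label{rec}
\psi_{a+1}\,\eta_{m+a+1}=\prod_{z\in Z_a}[z-\tfrac12].
\end{equation}
In particular $\psi_{a+1}$ is rational, and the process continues.

For $k=1,\dots,q-1$ let $E_k$ be the multiset of zeros of $\eta_{m+k}$. It is
described by Proposition \ref{even}. The left hand side of \eqref{rec} has all
its zeros in the right half-plane. The points of $Z_a-\frac12$ have real part
greater than $-\frac12$, and each point $z$ among them with negative real part
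must cancel against $-\bar z$. Hence
\[
Z_{k-1}-\tfrac12=Z_k\sqcup E_k\sqcup E_k',
\]
where $E'_k$ is a union of imaginary points and of pairs $\{\ze,-\bar\ze\}$ with
$0<\re\ze<\frac12$. Thus $E'_k$ corresponds to factors \eqref{atoms} with $s=0$.
By iteration,
\[
Z_0=\Bigl(Z_{q-1}+\frac{q-1}2\Bigr)\sqcup
\bigsqcup_{k=1}^{q-1}\Bigl((E_k\sqcup E'_k)+\frac k2\Bigr).
\]
This writes $\eta_m,\dots,\eta_{n-1}$ as a product of contributions from the
second row of the table. The points of $Z_{q-1}$ give boundary pairs, and
$E_k\sqcup E'_k$ gives inner pairs $(k,N+s)$.

The components $\eta_p,\dots,\eta_1$ are treated in the same way, starting again
from the original order. If $p\ge2$ then $\eta_p$ is rational, because
$e_{p-1,p-1}+e_{p+1,p+1}\le0$. Move the index $p+1$ to the left, and put
$\psi_a(u)=\la_{p+1}^{[a]}(u+\rho_{p-a})/\la_{p-a}(u+\rho_{p-a})$. The next
reflection of the numerator turns $\prod[z]$ into $\prod(u+1-z)/(u+\bar z)$.
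Replacing $u$ by $u-\frac12$ gives \eqref{rec} with $\eta_{p-a-1}$ in place of
$\eta_{m+a+1}$. This leads to the third row of the table. Different rows involve
disjoint sets of components, so (a) is proved.

Exceptional tuples were needed only for an irrational $\eta_p$ with $p=1$ or an
irrational $\eta_m$ with $q=1$. Together with Theorem \ref{irr} this gives (c)
and the first statement of (b).

Finally, a factor \eqref{atoms} is determined by its zero of least real part. By
successively removing such zeros from the $\eta_i$ with $i\ne p,m$, we recover
all basic factors which contribute to these components. Each remaining factor
contributes only to $\eta_m$ or only to $\eta_p$. It is again determined by its
zero of least real part. For $\eta_m$ this real part lies in
$(\frac{k-1}2,\frac k2]$ for an inner pair $(k,N)$, and exceeds $\frac{q-1}2$
for a boundary pair. The same holds for $\eta_p$ with $p$ in place of $q$. So
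all factors are unique.
\end{proof}

We now drop the highest weight assumption and allow arbitrary signs, for
$MN\ne0$. Suppose first that both signs occur among the even indices, and also
among the odd ones. For any even $a$ and odd $b$ choose $a',b'$ of the same
parities and opposite signs. The four operators \eqref{pos} formed from
$a,a',b,b'$ add up to zero. So on a unitary module all odd $e_{ab}$ vanish, and
then all $e_{ij}$ with $i\ne j$ vanish. By \eqref{rel} with $r=1$ we get
$t_{ij}(u)=\delta_{ij}t_{11}(u)$, and all irreducible unitary modules are
one-dimensional.

Otherwise we can reduce to \eqref{blocks}. Indeed, reversing all signs does not
change \eqref{star}, and $t_{ij}(u)\mapsto t_{ij}(-u)$ is a $*$-isomorphism onto
the Yangian with all parities reversed. When $pq=0$ we can also arrange that
$M\le N$. Our second main result therefore shows that Theorem \ref{main}
describes the whole unitary dual.

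\begin{Theorem}\label{all}
Let $MN>1$, and let $M\le N$ if $pq=0$. Then every irreducible unitary weight
module over $\Y$ is one of the modules $L(\la)$ of Theorem \ref{main}.
\end{Theorem}

\begin{proof}
We use the cone of nonnegative operators, as is done for Lie superalgebras in
\cite{NS}. Let $C$ be the real cone spanned by the left hand sides of
\eqref{pos}. As $MN>1$, no root vanishes on $C$. So $C$ contains an element
$H=\sum H_ie_{ii}$ with distinct integers $H_i$. By symmetry we may assume that
they increase within each block.

On an irreducible unitary weight module $V$, the eigenvalues of $H$ are
nonnegative and lie in one coset of $\ZZ$. Take the eigenspace for the least of
them. It consists of singular vectors for the order of indices by increasing
$H_i$. By \eqref{rel} the $t_{ii}^{(r)}$ commute on it, and by the PBW theorem
they act on it irreducibly. A countably generated commutative algebra over $\CC$
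has only one-dimensional irreducible modules. So $V$ is a highest weight module
for this order. It remains to reach the order \eqref{blocks}.

If $pq\ne0$ then $((-q)^p\mid0^N\mid p^q)$ is a positive combination of all the
generators of $C$. Choosing $H$ near its ray gives the required order. If $M=1$
then the absolute value of the even coordinate of $H$ is the sum of those of the
odd coordinates. The even index is then last for $q=1$ and first for $p=1$, as
required.

There remains the case $M,N\ge2$. Let $a$ be even and $b$ odd, and choose
$a'\ne a$ and $b'\ne b$ of the same parities. As $pq=0$, the operators
$e_{aa}+e_{b'b'}$ and $e_{a'a'}+e_{bb}$ have the same sign. The weight of
$e_{ab}$ takes the values $1$ and $-1$ on them. By Proposition \ref{odd}(a), the
series $\eta_i$ for two adjacent indices of different parity is therefore
rational, in any order for which $V$ has a highest weight. Proposition
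\ref{odd}(b) now allows us to pass to the order \eqref{blocks}.
\end{proof}

For example, take $\mathfrak u(2,2\,|\,4)$ and put $s=c-2$. Each irreducible
unitary weight module is admissible and factors into basic modules. The inner
pairs are the integer points with $|s|<2$ or $k=1$. The boundary pairs form the
two rays $|s|=2$, $k>1$. The module $V_{1,2}$ is the field strength multiplet of
the $\mathcal N=4$ super Yang--Mills theory.

\section{Yangians of simple Lie algebras}

Let $\mathfrak a$ be a simple Lie algebra with simple roots $\alpha_i$, and put
$d_i=(\alpha_i,\alpha_i)/2$. Choose root vectors with
$(x_\alpha^+,x_\alpha^-)=1$ and $(x^+_\alpha)^*=x^-_\alpha$, where $*$ defines
the compact form. The Yangian $\Y(\mathfrak a)$ is generated by $x$ and $J(x)$
for $x\in\mathfrak a$, see \cite{D1}. Its relations and comultiplication are
compatible with the antilinear anti-involution given by $J(x)^*=-J(x^*)$. For
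$h$ in the Cartan subalgebra put
\[
D(h)=-J(h)+\frac12\sum_{\alpha>0}\alpha(h)\,x_\alpha^-x_\alpha^+ .
\]
We also use Drinfeld's generators $x^\pm_{i,r}$ and $h_{i,r}$. By the formulas
relating the two presentations \cite{GRW}, after a real shift of the spectral
parameter we have $D(h_{i,0})=\frac12h_{i,0}^2-h_{i,1}$. We use these shifted
generators.

Let $D=D(h)$, where $\alpha_i(h)=1$ for all $i$. Then
$[D,x^\pm_{i,r}]=\mp\,x^\pm_{i,r+1}$ and
\[
D+D^*=\sum_{\alpha>0}\alpha(h)\,x_\alpha^-x_\alpha^+,\qquad
\Delta D=D\ot1+1\ot D+\sum_{\alpha>0}\alpha(h)\,x_\alpha^-\ot x_\alpha^+ .
\]
The first relation gives Proposition \ref{sing} for $\Y(\mathfrak a)$. So
Theorems \ref{crit} and \ref{irr} hold with the same proofs. As in Section~1,
the highest weights of unitary modules are closed under products, limits and
imaginary shifts.

Put $h_i(u)=1+\sum_r h_{i,r}u^{-r-1}$. A finite-dimensional irreducible module
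is determined by its Drinfeld polynomials $P_i$. We normalize them so that
$h_i(u)$ acts on the highest vector by $f_i(u)=P_i(u+d_i/2)/P_i(u-d_i/2)$. The
\emph{Kirillov--Reshetikhin module} $U_k$ at the node $i$ has $P_j=1$ for
$j\ne i$, while the zeros of $P_i$ form the string of $k$ points with step $d_i$
and centre $0$.

\begin{Theorem}\label{simple}
A finite-dimensional irreducible $\Y(\mathfrak a)$-module is unitary if and only
if the zeros of each $P_i$ can be partitioned into strings with step $d_i$ of
two kinds:
\begin{itemize}
\item strings with imaginary centres;
\item pairs of strings of equal length with centres $\ze$ and $-\bar\ze$, where
$0<\re\ze<d_i/2$.
\end{itemize}
Any tensor product of such modules is irreducible.
\end{Theorem}

We need some facts on $q$-characters. Those proved for quantum affine algebras
apply to Yangians by \cite{GT}. Each joint eigenvalue of the $h_i(u)$ on a
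finite-dimensional irreducible module has the form
\begin{equation}\label{boxes}
f_i(u)\prod_{(j,z)}
\frac{u-z-(\alpha_i,\alpha_j)/2}{u-z+(\alpha_i,\alpha_j)/2}
\end{equation}
for a unique multiset of pairs $(j,z)$, see \cite{FM}. We call $(j,z)$ a
\emph{box} at the \emph{position} $z$. The corresponding eigenvalue of $D$ is
its eigenvalue on the highest vector plus the sum of the positions. Joint
eigenvalues multiply under tensor products \cite{K}. For the modules $U_k$ at
the node $i$ the following is known.
\begin{enumerate}
\item[(i)] Every box $(j,z)$ of $U_1$ has real $z\ge d_j/2$, see
\cite[Section~6]{FM} and \cite{GaW}.
\item[(ii)] Every non-highest eigenvalue of $U_k$ has the box $(i,kd_i/2)$, see
\cite{Na,H}.
\item[(iii)] The module $U_{k+1}\ot U_{k-1}$ is irreducible, see \cite{Na,H}.
\end{enumerate}
The module $U_k$ is a subquotient of a product of $k$ shifts of $U_1$. So by (i)
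all its positions are real, and its boxes $(i,z)$ satisfy
\begin{equation}\label{low}
z\ge d_i-kd_i/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{simple}]
First we show that an irreducible module is Hermitian if and only if
$f_i(u)\bar f_i(-u)=1$ for all $i$. Mark by primes the objects attached to its
Hermitian dual, and normalize the highest vectors by $\ip{v'}v=1$. Let
$y=x^-_{i,0}v$, and let $B$ be $D$ minus its eigenvalue on $v$. Then
$x_{i,r}^-v=B^ry$, so
\[
f_i(u)=1+\ip{y'}{(u-B)^{-1}y}.
\]
On the weight space of $y$ the adjoint of $B'$ is $-B+y\ip{y'}{\cdot\,}$. Hence
$\bar f'_i(-u)=f_i(u)^{-1}$, which proves the claim.

Necessity now follows as in Proposition \ref{even}. The Yangian of
$\mathfrak{sl}_2$ at the node $i$ generates from $v$ a tensor product of
evaluation modules. Their strings are in general position, so their multiset is
invariant under $z\mapsto-\bar z$. The lowest vector in a factor with centre
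$\ze$ gives an eigenvalue with mean position $\ze+d_i/2$. So $\re\ze>-d_i/2$ by
Theorem \ref{crit}.

For sufficiency let $L_x$ be the irreducible module with the same highest weight
as $U_k(x)\ot U_k(-x)$. It is Hermitian for real $x$. We must show that $U_k$
and all $L_x$ with $0<x<d_i/2$ are unitary. Following the idea of \cite{T}, we
use induction on $k$ through the ends of complementary series. The module $U_1$
is unitary by (i) and Theorem \ref{crit}.

Suppose that $U_k$ is unitary. Let $x_0>0$ be the least mean position among its
non-highest eigenvalues, and fix an eigenvalue attaining it. By Theorem
\ref{crit}, the module $L_x$ is unitary for $0\le x<x_0$. We claim that
$x_0\ge d_i/2$.

The product $U_k(x)\ot U_k(-x)$ is irreducible for $x=0$ by Theorem \ref{irr},
and hence for all but finitely many $x$. Let $x$ increase to $x_0$ through such
values. In each product choose an orthonormal basis. Choose also a unit joint
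eigenvector, whose eigenvalue is the highest one on the first factor and the
fixed one on the second. For $a$ in the compact form, $a$ and $J(a)$ act by
normal matrices with bounded spectra, hence with bounded norms.

Along a subsequence we therefore obtain a limiting unitary module with a joint
eigenvector $\xi$. The eigenvalue of $D$ on $\xi$ is imaginary, so $\xi$ is
singular. It generates an irreducible unitary module, whose highest weight
satisfies the Hermitian condition. By \eqref{boxes}, the boxes of $\xi$ are
invariant under $(j,z)\mapsto(j,-z)$. They are the boxes of the fixed eigenvalue
shifted by $-x_0$. So by (ii) the fixed eigenvalue has the box
$(i,2x_0-kd_i/2)$. Now \eqref{low} proves the claim.

Thus $L_x$ is unitary for $0\le x<d_i/2$, and in the limit for $x=d_i/2$. By
(iii) the module $L_{d_i/2}$ is $U_{k+1}\ot U_{k-1}$. So every non-highest
eigenvalue of $U_{k+1}$ has a positive sum of positions, and $U_{k+1}$ is
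unitary by Theorem \ref{crit}. This completes the induction. The last statement
of the theorem follows from Theorem \ref{irr}.
\end{proof}

\end{document}
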